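\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\MI}{MI}
\newcommand{\Score}{\textsc{Score}}

\title{A Sequential Framework For Paying Mutual Information Exactly\\ Under Unrestricted Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $f$-mutual information mechanism of Kong and Schoenebeck rewards truth-telling when there are infinitely many questions and each agent treats all questions in the same way. With a fixed number of questions, every dominantly truthful mechanism is known to give no incentive at any prior whose matrix is singular.

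We give minimal, detail free mechanisms with bounded payments that stop after almost surely finitely many questions and pay exactly the $f$-mutual information in expectation. Against peers who treat all questions in the same way, truth-telling is optimal among \emph{all} strategies, including those that depend on the history and those that manipulate the stopping time. Whenever distinct signals give distinct posteriors, the only best responses are relabelings. The result covers Shannon mutual information. Among all convex $f$ with polynomially bounded-below curvature, smooth or not, we determine exactly which can be paid in this way.

We also prove that the restriction on the peers cannot be removed by any bounded mechanism, and that with three or more signals total variation mutual information cannot be paid, although an arbitrarily small perturbation of it can.
\end{abstract}

\section{Introduction}

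A platform that collects ratings or labels can rarely check them, so it rewards a participant by comparing her answers with a peer's. Kong and Schoenebeck~\cite{KS} proposed that the reward be a mutual information between the two sets of answers. Garbling a signal cannot increase mutual information, so honesty is optimal whichever garbling the peer uses. Their main mechanism, the $f$-mutual information mechanism, is dominantly truthful and truth-monotone, and it needs neither the prior nor any forecasts.

That theorem rests on two idealizations:
\begin{enumerate}
\item[(1)] the number of questions is infinite; and
\item[(2)] every agent is \emph{consistent}: she applies one garbling independently to each question.
\end{enumerate}

Fixing a finite number of questions has a high price. Kong~\cite{K26} showed that the incentive must then vanish at every prior whose matrix is singular. This includes, for example, five-star ratings that are independent given whether a product is good or bad.

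The remedy is to let the mechanism decide when to stop, but this makes (2) harder to defend. Consider the natural rule that waits until Alice repeats her first answer, and pays her if Bob agrees with himself on those two questions. Suppose her first signal gives the posterior $(0.6,0.4)$ on Bob's answer, and another signal gives $(0.9,0.1)$. She earns $0.52$ by being honest, and $0.58$ by repeating her first answer when the other signal arrives.

\subsection{Our Contributions}

We remove (1), and we remove (2) for the deviating agent. Call a convex $f$ \emph{curved} if $f''(r)\ge c\min(r,1/r)^m$, in the sense of measures, for some $c>0$ and $m$.

\begin{enumerate}
\item \textbf{Exact implementation} (Theorem~\ref{thm:main}, Corollary~\ref{cor:main}). For curved $f$, the $f$-mutual information can be paid exactly, with bounded payments, almost surely finitely many questions and no profitable deviation of any kind, if and only if $f(0)<\infty$ and $f(r)=o(r^2)$. The mechanism is truth-monotone, and it is strict whenever distinct signals give distinct posteriors. For Shannon mutual information on $C$ signals, its payments lie in $[-\varepsilon,\log C+\varepsilon]$.

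\item \textbf{An explicit mechanism} (Theorem~\ref{thm:tri}). For triangular discrimination, payments lie in $[-\frac32,\frac32]$ and the number of questions has finite moments of all orders at every prior.

\item \textbf{Tightness} (Section~\ref{sec:imp}). No bounded mechanism gives a strict incentive while remaining truthful against arbitrary strategies of the peer. For $C\ge3$, no nonaffine $f$ with a flat piece can be paid.
\end{enumerate}

Some questions remain. We do not settle the strictly convex $f$ that are not curved, or flat pieces when $C=2$. We bound the expected number of questions only for the explicit mechanism, and that bound depends on the prior. We do not treat costly effort.

\paragraph{High Level Techniques and Insights:}
We bound Alice's expected payment by a weighted average of a convex function of her \emph{true} posteriors. The weights sum to one and each is fixed before she sees the corresponding signal, so she cannot influence the expectation of this bound. A frequent answer is scored by a U-statistic. A rare answer is scored against later questions with the same answer. Alice can profit from corrupting these reference questions, but we use so many that she loses more on their own scores. This handles polynomial measures. We then pass to limits with Bernoulli factories that are monotone in their input coins, and hence preserve incentives.

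\subsection{Related Work}

\emph{(1) Fixed number of questions:}
The multi-question setting is due to Dasgupta and Ghosh~\cite{DG}. Approximate guarantees from finitely many questions appear in~\cite{SAFP,SY}. Kong's determinant mechanism (DMI)~\cite{K20} is exactly dominantly truthful with $2C$ questions, and~\cite{K22} gives further such mechanisms. Aznag et al.~\cite{ABC} and Kong~\cite{K26} proved that $2C$ is optimal, for $C=2$ and for all $C$ respectively.

\emph{(2) Random number of questions:}
Aznag et al.~\cite{ABC} give a strict mechanism for the quadratic-score mutual information that uses at most three questions in expectation. This is far fewer than we use, but their agents are restricted to consistent strategies. Robertson~\cite{Rob} obtains unbiased Pearson and Shannon scores in a different model, in which one worker is replicated on the same task.

\emph{(3) Inconsistent strategies:}
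These were studied by Zhang and Schoenebeck~\cite{ZS}. Frongillo~\cite{Fro} proved that under DMI, truth-telling is a best response to consistent peers among all strategies, and that this fails for inconsistent peers. We adopt his solution concept. His agents see their whole batch before answering. Ours answer one question at a time, since the batch has no fixed end.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
 & Questions & Deviations & Strict at & Measure\\
\midrule
\cite{KS} & infinite & consistent & fine-grained priors & $\MI^f$\\
\cite{K20,Fro} & $2C$ & all & nonsingular priors & $\det^2$\\
\cite{ABC} & random, finite & consistent & distinct posteriors & quadratic score\\
This paper & random, finite & all & distinct posteriors & $\MI^f$\\
\bottomrule
\end{tabular}
\end{center}

\emph{(4) Tools:}
Lemma~\ref{lem:est}(a) is essentially Hoeffding's comparison inequality~\cite{Hoe}, and our score for rare answers is a jackknife pseudo-value. Exact simulation by series of Bernstein polynomials comes from the theory of Bernoulli factories~\cite{KO,NP}, which Dughmi et al.~\cite{DHKN} brought into mechanism design.

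\section{Preliminaries}

\paragraph{General Setting}
There are $n\ge2$ agents and a set $\Sigma$ of $C\ge2$ signals. The signal profiles of questions $t=1,2,\dots$ are independent copies of $(\Psi_1,\dots,\Psi_n)$, whose law is unknown to the mechanism. Questions are posed one at a time. Agents answer with elements of $\Sigma$ and receive no feedback.

\subsection{Basic Game Theory Concepts}

\begin{definition}[Strategy]
A \emph{strategy} determines an agent's answer to question $t$ from her signals on questions $1,\dots,t$ and her private coins. It is \emph{consistent} if it applies one transition matrix independently to every signal. It is a \emph{relabeling} if almost surely there is a permutation of $\Sigma$, possibly random, that maps each of her signals to the corresponding answer.
\end{definition}

When agent $i$ is consistent, $\hat\Psi_i$ denotes her answer to a generic question.

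Most of the analysis concerns one agent, Alice, and one consistent peer, Bob. Let $x_t$ be Alice's signal, $a_t$ her answer, and $y_t$ Bob's answer. The pairs $(x_t,y_t)$ are i.i.d.\ with some law $U$. Write $p,q$ for the marginals of $U$, and $k_x(y)=U(x,y)/p(x)$ for Alice's posterior.

We call $U$ \emph{separating} if $p$ has full support and the vectors $k_x$ are pairwise distinct. The fine-grained distributions of~\cite{KS} are separating, and so are those with $\det U\neq0$.

\subsection{Mechanism Design Goals}

\begin{description}
\item[Robustly truthful] If the other agents are consistent, truth-telling maximizes an agent's expected payment among all strategies.
\item[(Strictly) Truth-monotone] In a consistent profile, if a truthful agent switches to another consistent strategy, nobody's expected payment rises (and that of every other truthful agent falls, unless the new strategy is a permutation).
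\end{description}

Robust truthfulness contains the dominant truthfulness of~\cite{KS}, which compares consistent strategies. It also makes truth-telling an equilibrium of the game in which nobody's strategies are restricted.

\subsection{Mechanism Design Tools}

\paragraph{$f$-mutual information}
Let $f$ be convex on $(0,\infty)$ with $f(1)=0$, and put $f(0)=\lim_{r\downarrow0}f(r)$. Define
\[
\MI^f(U)=\sum_{x,y:\ p(x)q(y)>0}p(x)q(y)\,f\!\left(\frac{U(x,y)}{p(x)q(y)}\right).
\]
This is nonnegative, and symmetric in the two agents. The convention of~\cite{KS} is obtained by replacing $f(r)$ with $rf(1/r)$.

\begin{definition}[Curved]
$f$ is \emph{curved} if $f-f_0$ is convex for some $f_0$ with $f_0(1)=0$ and $f_0''(r)=c\min(r,1/r)^m$, where $c>0$ and $m\ge2$ is an integer.
\end{definition}

\paragraph{Bernstein coefficients}
A polynomial $H$ of degree at most $d$ can be written uniquely as $H(\theta)=\E\,\varphi(\Bin(d,\theta))$. The numbers $\varphi(0),\dots,\varphi(d)$ are its \emph{Bernstein coefficients} of degree $d$. For two variables one uses two independent binomials.

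\begin{fact}[\cite{Lor}]\label{fact:bern}
In one or two variables:
\begin{enumerate}
\item[(a)] The coefficients of $H'$ in degree $d-1$ are $d(\varphi(l+1)-\varphi(l))$.
\item[(b)] For fixed $H$, $\max_l|\varphi(l)-H(l/d)|\to0$ as $d\to\infty$.
\item[(c)] Nonnegativity of the coefficients is preserved by raising the degree and by multiplying by a variable.
\item[(d)] If $h$ is continuous on $[0,1]^2$, the polynomials with coefficients $h(l/d,l'/d)$ converge uniformly to $h$.
\end{enumerate}
\end{fact}

\section{A Sequential Mechanism Design Framework}

A \emph{procedure} is an algorithm with hidden coins that reads the pairs $(a_t,y_t)$ in order. It has a bounded interval as its \emph{range}. It either halts with a payment in that range, or runs forever, in which case the payment is the lower end of the range.

\begin{definition}[Implementation]
A procedure \emph{implements} a function $F$ if for every $U$:
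\begin{enumerate}
\item[(I1)] when Alice is truthful, it halts almost surely and pays $F(U)$ in expectation;
\item[(I2)] no strategy of Alice has expected payment above $F(U)$.
\end{enumerate}
It \emph{checks} the pair $s,t$ if, for every $U$, every strategy with $\Pr[a_s=a_t,\ k_{x_s}\ne k_{x_t}]>0$ earns strictly less than $F(U)$. It \emph{strictly implements} $F$ if, in addition, it checks every pair and uses Alice's answers only to see which of them are equal.
\end{definition}

Every procedure that we construct has this last property. Widening the range preserves (I1), (I2) and all checks, and so does an increasing affine change of the payments and of $F$. A random choice among procedures with a common range implements the average of their functions. It checks every pair that is checked by a procedure chosen with positive probability.

\paragraph{Sequential Mechanism $\mathcal M(\mathcal P)$} Given a procedure $\mathcal P$,
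\begin{description}
\item[Report] Every agent answers questions $1,2,\dots$ as long as some copy of $\mathcal P$ below is running.
\item[Payment/Information Score] For each agent $i$, secretly draw a uniform peer $j\ne i$. Run a copy of $\mathcal P$ with $i$ as Alice and $j$ as Bob, and pay its output to $i$.
\end{description}

\begin{theorem}\label{thm:frame}
If $\mathcal P$ strictly implements $\MI^f$, then $\mathcal M(\mathcal P)$ is minimal and detail free, and:
\begin{enumerate}
\item[(i)] Under every consistent profile it stops almost surely, and it pays agent $i$ exactly $\frac1{n-1}\sum_{j\ne i}\MI^f(\hat\Psi_i;\hat\Psi_j)$ in expectation.
\item[(ii)] It is robustly truthful.
\item[(iii)] If the others are consistent and $(\Psi_i,\hat\Psi_j)$ is separating for some $j\neq i$, the best responses of agent $i$ are exactly the relabelings.
\item[(iv)] It is truth-monotone, and strictly so if every pair $(\Psi_i,\Psi_j)$ is separating.
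\end{enumerate}
\end{theorem}

\begin{proof}
Under a consistent profile the pairs of answers are i.i.d., so (i) is (I1) applied to their law. Part (ii) is (I2), averaged over the peer.

For (iii), a relabeling receives the same payment as truth-telling in every realization. Conversely, since all pairs are checked, a best response almost surely never gives the same answer to two different signals. All $C$ signals occur almost surely. The sets of answers used for them are $C$ disjoint nonempty subsets of $\Sigma$, so they are singletons.

For (iv), (I1) and (I2) show that garbling the first argument cannot increase $\MI^f$. A square transition matrix that is not a permutation sends two different signals to a common answer with positive probability, so at a separating law it strictly decreases $\MI^f$. By symmetry the same holds for the second argument. Now apply (i).
\end{proof}

It remains to construct the procedures. The following is our main result.

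\begin{theorem}[Main theorem]\label{thm:main}
Let $f$ be curved. Then $\MI^f$ is implementable if and only if
\begin{equation}\label{eq:growth}
f(0)<\infty\qquad\text{and}\qquad f(r)=o(r^2)\ \text{ as } r\to\infty .
\end{equation}
In that case, for every $\varepsilon>0$, it is strictly implemented by a procedure with range $[-\varepsilon,\ \sup_U\MI^f(U)+\varepsilon]$.
\end{theorem}

Sufficiency is proved in Sections~\ref{sec:score} and~\ref{sec:general}, and necessity in Proposition~\ref{prop:cont}. Put $f_\triangle(r)=\frac1{1+r}-\frac12$. It is curved, and its $f$-divergence is one quarter of the triangular discrimination.

\begin{corollary}\label{cor:main}
There is a mechanism with bounded payments and all the properties in Theorem~\ref{thm:frame} for
\begin{itemize}
\item Shannon, Jensen--Shannon and squared Hellinger mutual information;
\item $f(r)=(r^a-1)/(a-1)$ with $0<a<2$, $a\ne1$;
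\item $f+\delta f_\triangle$, for every convex $f$ satisfying \eqref{eq:growth} and every $\delta>0$.
\end{itemize}
\end{corollary}

\section{Scoring a Convex Kernel}\label{sec:score}

A \emph{kernel} of order $d\ge2$ is a sequence $\varphi(0),\dots,\varphi(d)$ with nonnegative second differences. By Fact~\ref{fact:bern}(a), $G(\theta)=\E\,\varphi(\Bin(d,\theta))$ is convex, and it is strictly convex unless $\varphi$ is affine.

Fix a \emph{target} $y\in\Sigma$, and put $Z_t=\mathbf 1[y_t=y]$ and $\theta_t=k_{x_t}(y)$. Given all of Alice's signals and coins, the $Z_t$ are independent Bernoulli variables with means $\theta_t$. This section implements $\sum_xp(x)G(k_x(y))$.

\subsection{Two Estimators}

For a set $B$ of at least $d$ questions and a question $t\notin B$, define
\begin{align*}
\hat u(B)&=\text{the average of }\varphi\Big(\sum\nolimits_{s\in A}Z_s\Big)\text{ over }A\subseteq B,\ |A|=d,\\
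\hat u(t,B)&=\text{the average of }\varphi\Big(Z_t+\sum\nolimits_{s\in A}Z_s\Big)\text{ over }A\subseteq B,\ |A|=d-1,\\
\hat v(t,B)&=d\,\hat u(t,B)-(d-1)\,\hat u(B).
\end{align*}
Symbols without hats denote expectations for fixed $(\theta_s)$. Let $\bar\theta$ and $\bar G$ be the averages of $\theta_s$ and of $G(\theta_s)$ over $B$, and let $\Delta(B)=\bar G-u(B)$.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item[(a)] $u(B)\le G(\bar\theta)\le\bar G$. In particular $\Delta(B)\ge0$.
\item[(b)] $v(t,B)\le G(\bar\theta)+G'(\bar\theta)(\theta_t-\bar\theta)+\frac{d^3}{2|B|}\Delta(B)\le G(\theta_t)+\frac{d^3}{2|B|}\Delta(B)$.
\item[(c)] If $\theta_s=\theta$ on $B$, then $u(B)=G(\theta)$. If also $\theta_t=\theta$, then $v(t,B)=G(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b(\theta_1,\dots,\theta_d)=\E\,\varphi(Z_1+\dots+Z_d)$. It is symmetric, it is affine in each variable, and $b(\theta,\dots,\theta)=G(\theta)$. This gives (c).

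(a) As a function of two coordinates in $B$, $u(B)$ has the form $c_0+c_1(\theta_s+\theta_{s'})+c_2\theta_s\theta_{s'}$. Here $c_2\ge0$, being a nonnegative combination of second differences of $\varphi$. So replacing both coordinates by their mean does not decrease $u(B)$. Among the maximizers of $u(B)$ with mean $\bar\theta$, one with the least $\sum\theta_s^2$ is therefore constant. Hence $u(B)\le G(\bar\theta)$. The second inequality is Jensen's.

(b) The same averaging argument gives
\[
u(t,B)\le b(\theta_t,\bar\theta,\dots,\bar\theta)=G(\bar\theta)+\tfrac1dG'(\bar\theta)(\theta_t-\bar\theta),
\]
and so
\[
v(t,B)\le G(\bar\theta)+G'(\bar\theta)(\theta_t-\bar\theta)+(d-1)\big(G(\bar\theta)-u(B)\big).
\]
Draw $s_1,\dots,s_d$ independently and uniformly from $B$. Then $\E\,b(\theta_{s_1},\dots,\theta_{s_d})=G(\bar\theta)$. Two draws coincide with probability $\rho\le d^2/(2|B|)$. Given that none coincide, the expectation is $u(B)$. Given that some coincide, each $s_l$ is still uniform by symmetry, and $b(\theta_{s_1},\dots,\theta_{s_d})\le\frac1d\sum_lG(\theta_{s_l})$ by (a), so the expectation is at most $\bar G$. Thus $G(\bar\theta)-u(B)\le\rho\,\Delta(B)$. This proves the first inequality, and the second is convexity.
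\end{proof}

\subsection{The Scoring Procedure}

Assume that $\varphi$ takes values in $[0,1]$. Other kernels are handled by rescaling.

\paragraph{Procedure $\Score(y,\varphi)$} The range is $[-1,2]$. The procedure runs in cycles.
\begin{description}
\item[Report] A cycle consists of rounds $\ell=1,2,\dots$. Round $\ell$ has $Cd^24^\ell$ new questions, each of weight $w_t=8^{-\ell}/(Cd^2)$, so its total weight is $2^{-\ell}$. The cycle ends after the first round $L$ in which every answer that Alice has used in this cycle occurs at least $d^23^L$ times.

\item[Payment/Information Score] A \emph{block} is the set of all questions of one round on which Alice gave one particular answer. It is \emph{large} if it has at least $d$ elements, and \emph{small} otherwise. Let $R_a$ be the block of answer $a$ in round $L$.

A question in a large block $B$ scores $\hat u(B)$. A question $t$ in a small block scores $\hat v(t,R_{a_t})$. Let $X$ be the weighted sum of the scores in the cycle.

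With probability $1-2^{-L}$, halt and pay $X/(1-2^{-L})$. Otherwise discard $X$ and start a new cycle.
\end{description}

\begin{proposition}\label{prop:score}
$\Score(y,\varphi)$ implements $V=\sum_xp(x)G(k_x(y))$. Moreover:
\begin{enumerate}
\item[(a)] If $\varphi$ is not affine and $s,t\le d$, every strategy with $\Pr[a_s=a_t,\ \theta_s\ne\theta_t]>0$ earns less than $V$.
\item[(b)] Under truth-telling, the number $N$ of questions read satisfies $(\E N^r)^{1/r}\le\kappa_rd^2$ for every $r\ge1$. Here $\kappa_r$ depends only on $r$, $C$ and the least positive value $p_*$ of $p$, and $\kappa_1$ is polynomial in $C$ and $1/p_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Range.} The small blocks of a given answer have total weight at most
\begin{equation}\label{eq:small}
d\sum_{\ell\ge1}\frac{8^{-\ell}}{Cd^2}=\frac1{7Cd}.
\end{equation}
We have $\hat u\in[0,1]$ and $\hat v\in[1-d,d]$. Summing over the $C$ answers gives $-\frac17\le X\le1-2^{-L}+\frac17$. So the payment lies in $[-1,2]$.

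\emph{One cycle.} Let $\mathcal A$ consist of all of Alice's signals and coins. It determines $L$ and the blocks of the first cycle. Put $W=\sum_tw_tG(\theta_t)$, summed over that cycle, and define her \emph{loss} by
\[
\Lambda=W-\E[X\mid\mathcal A]\quad\text{if }L<\infty,\qquad \Lambda=W+1\quad\text{if }L=\infty .
\]
Suppose $L<\infty$, and write $w(B)$ for the total weight of a block. A large block $B$ contributes exactly $w(B)\Delta(B)$ to $\Lambda$. By \eqref{eq:small} and Lemma~\ref{lem:est}(b), the small blocks of answer $a$ together contribute at least
\[
-\frac1{7Cd}\cdot\frac{d^3}{2|R_a|}\,\Delta(R_a)
=-\frac{d^48^L}{14|R_a|^2}\,w(R_a)\Delta(R_a)\ \ge\ -\frac12w(R_a)\Delta(R_a),
\]
because $|R_a|\ge d^23^L$. Each $R_a$ is large, so
\begin{equation}\label{eq:loss}
\Lambda\ge\frac12\sum_{B\text{ large}}w(B)\Delta(B)\ge0 .
\end{equation}
If $L=\infty$, then $\Lambda\ge1$.

\emph{All cycles.} The event $\{L\ge\ell\}$ is determined before round $\ell$, so it is independent of the signals of that round. Therefore
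\[
\E W=V\sum_{\ell\ge1}2^{-\ell}\Pr[L\ge\ell]=V\,\E[1-2^{-L}].
\]
Let $V^*\le2$ be the supremum of Alice's expected payment over all strategies. After a restart, conditionally on the past, she faces a fresh copy of the procedure. So every strategy earns at most
\begin{equation}\label{eq:value}
\E W-\E\Lambda+V^*\E[2^{-L}]=V-\E\Lambda+(V^*-V)\,\E[2^{-L}].
\end{equation}
If $V^*>V$, taking the supremum gives $V^*-V\le(V^*-V)/2$, which is absurd. Hence $V^*\le V$, which is (I2), and every strategy earns at most $V-\E\Lambda$.

\emph{Truth-telling.} Let $\ell_0\ge1$ be least with $(4/3)^{\ell_0}\ge2/(Cp_*)$. In a round $\ell\ge\ell_0$, each signal of positive probability has expected count at least $2d^23^\ell$. The Chernoff bound gives
\[
\Pr[L>\ell]\le Ce^{-d^23^\ell/4}\le Ce^{-3^\ell}.
\]
A cycle has at most $2Cd^24^L$ questions, and the $i$th cycle is started with probability at most $2^{1-i}$. Since $4^{\ell_0}=O(1+p_*^{-5})$, Minkowski's inequality gives (b). In particular the procedure halts almost surely.

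By Lemma~\ref{lem:est}(c), $\Lambda=0$. The truthful value $V'$ thus satisfies $V'=V+(V'-V)\E[2^{-L}]$, so $V'=V$. This proves (I1).

\emph{Strictness.} Questions $s,t\le d$ lie in the first round. We show that $\Lambda>0$ whenever $a_s=a_t=a$ and $\theta_s\ne\theta_t$. We may assume $L<\infty$. Recall that $G$ is strictly convex.

If the block $B$ of $s$ and $t$ is large, then $\Delta(B)\ge\bar G-G(\bar\theta)>0$, and \eqref{eq:loss} applies. If it is small, then at least one of $\theta_s,\theta_t$ differs from the mean of $\theta$ over $R_a$. For that question the second inequality of Lemma~\ref{lem:est}(b) is strict, and so the first inequality of \eqref{eq:loss} is strict. This proves (a).
\end{proof}

\subsection{Lotteries and an Explicit Mechanism}

An $f$-mutual information also involves Bob's marginal $q$. We obtain this dependence from answers that Alice cannot affect.

A \emph{lottery} is a randomized algorithm that reads only Bob's answers, halts almost surely for every $q$, and outputs a target $y$, a kernel $\varphi$ and a real \emph{bonus}. The values of the kernels and bonuses must be uniformly bounded.

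A lottery defines a procedure as follows. Draw $T\ge1$ with $\Pr[T=t]=2^{-t}$, and run the lottery on questions $T+1,T+2,\dots$. Then run $\Score(y,\varphi)$ on the questions that the lottery did not read, in order and starting from question $1$. Add the bonus to its payment.

\begin{lemma}\label{lem:lottery}
This procedure implements the expectation, over the lottery, of
\[
\sum_xp(x)G(k_x(y))+\text{bonus}.
\]
It checks $s,t$ provided that, whenever $0<q(y)<1$, the lottery has positive probability of returning $y$ together with a nonaffine kernel of order at least $\max(s,t)$.
\end{lemma}

\begin{proof}
Condition on $T$, on the lottery's coins, and on the pairs $(x_{t'},y_{t'})$ of the questions that it reads. The other pairs remain i.i.d.\ with law $U$, and Alice's answers to them form a strategy. Proposition~\ref{prop:score} gives (I1) and (I2).

Suppose $\Pr[a_s=a_t,\ k_{x_s}\neq k_{x_t}]>0$. Then for some $y$ the event $\{a_s=a_t,\ k_{x_s}(y)\ne k_{x_t}(y)\}$ has positive probability, which forces $0<q(y)<1$. With positive probability, $T\ge\max(s,t)$ and the lottery returns $y$ with a kernel as in the statement. The event then concerns only questions before the lottery, so the conditioning does not change its probability. Apply Proposition~\ref{prop:score}(a).
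\end{proof}

\paragraph{Triangular Lottery}
Read one answer of Bob and call it $y$. Set $J=0$ and toss a fair coin repeatedly. On heads, increase $J$ by one. On tails, read another answer of Bob, and stop if it equals $y$. Output the target $y$, the bonus $-\frac12$, and the kernel
\[
\varphi(l)=\binom{d-l}{J}\Big/\binom dJ\qquad\text{of order } d=\max(J,2).
\]

\begin{theorem}\label{thm:tri}
The resulting procedure strictly implements $\MI^{f_\triangle}$ with range $[-\frac32,\frac32]$. Under truth-telling, the number of questions has finite moments of all orders. Its mean is at most a polynomial in $C$ and the reciprocals of the least positive values of $p$ and $q$.
\end{theorem}

\begin{proof}
For $J\le1$ the sequence $\varphi$ is affine, and for $J\ge2$ it is $\mathbf 1[l=0]$. In both cases it is a kernel with values in $[0,1]$, and $G(\theta)=(1-\theta)^J$. Given $y$, we have $\Pr[J=l]=q(y)/(1+q(y))^{l+1}$ for $l\geq 0$, so
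\[
\E\big[(1-\theta)^J\mid y\big]=\frac{q(y)}{q(y)+\theta}.
\]
By Lemma~\ref{lem:lottery}, the procedure implements
\[
\sum_{x,y}p(x)q(y)\,\frac1{1+k_x(y)/q(y)}-\frac12=\MI^{f_\triangle}(U).
\]
It checks every pair because $J$ is unbounded. Given $y$, both $J$ and the length of the lottery have geometric tails with mean $O(1/q(y))$. The remaining claims follow from Proposition~\ref{prop:score}(b).
\end{proof}

\section{Implementing $f$-mutual Information}\label{sec:general}

\paragraph{Proof Outline}
We first implement polynomial measures. We then show that a uniform limit of implementable functions becomes implementable after adding an arbitrarily small combination of the approximants. Finally, we use the curvature of $f$ to absorb this addition.

\subsection{Polynomial Measures}

For a function $h(\theta,\xi)$ on $[0,1]^2$, define
\[
F_h(U)=\sum_y\Big[\sum_xp(x)\,h\big(k_x(y),q(y)\big)-h\big(q(y),q(y)\big)\Big].
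\]
Since $\sum_xp(x)k_x(y)=q(y)$, adding to $h$ a function that is affine in $\theta$ does not change $F_h$. For a polynomial $P$ we may therefore write $F[P]=F_H$, where $H$ is any polynomial with $\partial_\theta^2H=P$.

If $P\ge0$ on the square, then $F[P]\ge0$ by Jensen's inequality. If we choose $H$ with $H=\partial_\theta H=0$ at $\theta=0$, then $|H(\theta,\xi)|\le\theta\int_0^1|P(\theta',\xi)|\,d\theta'$. Hence
\begin{equation}\label{eq:norm}
|F[P](U)|\le2C\max_{\xi\in[0,1]}\ \xi\int_0^1|P(\theta,\xi)|\,d\theta .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $P=(\theta\xi)^mQ$, where the polynomial $Q$ is strictly positive on $[0,1]^2$. For every $i$, some procedure implements $F[P]$ and checks all pairs $s,t\le i$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:bern}(b,c), $P$ has nonnegative Bernstein coefficients in all large degrees. So for a large $d\ge i$ we can write
\[
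H(\theta,\xi)=\E\,\varphi_I(\Bin(d,\theta)),\qquad I\sim\Bin(d,\xi),
\]
where each $\varphi_l$ is a kernel by Fact~\ref{fact:bern}(a). Some $\varphi_l$ is not affine, because $P\ne0$.

Use the following lottery. Draw $y$ uniformly. Let $I$ and $I'$ count the occurrences of $y$ in two successive groups of $d$ answers of Bob. Output $y$, the kernel $C\varphi_I$, and the bonus $-C\varphi_I(I')$. Every value of $I$ is possible when $0<q(y)<1$, so Lemma~\ref{lem:lottery} gives the result.
\end{proof}

\subsection{Monotone Coins}

Let $\mathcal P$ implement $F$ with range $[b_0,b_1]$. We turn a payment $X$ into a coin that succeeds with probability $(X-b_0)/(b_1-b_0)$. A run that never halts is a failure. The success probability is $z=(F(U)-b_0)/(b_1-b_0)$ under truth-telling, and at most $z$ under any strategy.

\begin{lemma}\label{lem:coin}
Let $\alpha,\beta$ be $C^1$ functions on $[0,1]$ with
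\begin{equation}\label{eq:open}
0<\alpha<\beta<1,\qquad\alpha'>0,\qquad\beta'>0 .
\end{equation}
There is a routine that runs $\mathcal P$ finitely many times in succession and returns \emph{low}, \emph{middle} or \emph{high}, such that under every strategy
\[
\Pr[\text{high}]\le\alpha(z),\qquad\Pr[\text{middle or high}]\le\beta(z).
\]
A run that never halts counts as returning low. Under truth-telling both are equalities. Both are strict if the first run has expected payment below $F(U)$.
\end{lemma}

\begin{proof}
Conditions \eqref{eq:open} define an open set in the $C^1$ norm. Choose pairs of polynomials $\Pi_i$ within $\eta4^{-i}$ of $(1-2^{-i})(\alpha,\beta)$ in this norm, with $\Pi_0=0$. The pairs $2^i(\Pi_i-\Pi_{i-1})$, $i\ge1$, are within $3\eta$ of $(\alpha,\beta)$, so they satisfy \eqref{eq:open} if $\eta$ is small. Their average with weights $2^{-i}$ is $(\alpha,\beta)$.

Draw $i$ with probability $2^{-i}$. By Fact~\ref{fact:bern}(a,b), in some degree $D$ the Bernstein coefficients of the $i$th pair satisfy $0<\alpha_l<\beta_l<1$ and are strictly increasing in $l$. Run $\mathcal P$ on new questions $D$ times. If there are $l$ successes, return high with probability $\alpha_l$, middle with probability $\beta_l-\alpha_l$, and low otherwise. This gives the equalities.

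Under any strategy, each run succeeds with probability at most $z$ conditionally on the past. After $r$ runs with $l$ successes, consider $\E\,\alpha_{l+\Bin(D-r,z)}$, and set this quantity to $0$ if some run never halts. The expression is positive and strictly increasing in $l$, so the resulting process is a supermartingale. Its expectation strictly drops in the first step if the first run succeeds with probability below $z$. The same argument applies to $\beta$.
\end{proof}

\begin{corollary}[Range reduction]\label{cor:range}
If $F$ is implementable and takes values in $[a,b]$, then for every $\varepsilon>0$ it is implementable with range $[a-\varepsilon,b+\varepsilon]$. All checks are preserved.
\end{corollary}

\begin{proof}
Widen the original range so that it contains $[a,b]$. On the interval of $z$ corresponding to $F\in[a,b]$, put $\alpha(z)=(F-a+\varepsilon)/(b-a+2\varepsilon)$. Extend $\alpha$ to a $C^1$ function $[0,1]\to(0,1)$ with $\alpha'>0$, and put $\beta=(1+\alpha)/2$. Run the routine, and pay $b+\varepsilon$ on high and $a-\varepsilon$ otherwise.
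\end{proof}

\subsection{Passing to the Limit}

Implementability is not closed under uniform limits, as Theorem~\ref{thm:flat} will show. The next lemma says that it fails only by an arbitrarily small amount.

\begin{lemma}\label{lem:limit}
Let $K_1,K_2,\dots$ be implementable and converge uniformly to $K$. For any positive numbers $\bar\varepsilon_i$, there are $\varepsilon_i\in[0,\bar\varepsilon_i]$ such that $K+\sum_i\varepsilon_iK_i$ is implementable.
\end{lemma}

\begin{proof}
After a common affine change, all the functions take values in $[\frac13,\frac23]$. By Corollary~\ref{cor:range}, each $K_i$ is implemented with range $[0,1]$, so its coin has truthful success probability $z_i=K_i(U)$. Put $z_\infty=K(U)$. Passing to a subsequence, with $\varepsilon_i=0$ for the omitted indices, we may assume $|z_i-z_\infty|\le\rho_i:=10^{-i}$ for every $U$.

\emph{The procedure.} The idea is to draw a uniform $u\in[0,1]$ and test whether $u<z_\infty$. Let $\chi_i$ be a nondecreasing $C^1$ function that equals $0$ on $(-\infty,2\rho_i]$ and $1$ on $[3\rho_i,\infty)$. Put
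\[
\gamma_i(z)=1-\chi_i(z)-\chi_i(-z),\qquad\Gamma_i=\int\gamma_i<1 .
\]
Fix positive $\eta_i$ with $\sum_i\eta_i<\frac12$ and $2\sum_{i'\ge i}\eta_{i'}\le\bar\varepsilon_i$ for every $i$.

Stage $i$ applies Lemma~\ref{lem:coin} to the procedure for $K_i$, with
\begin{align*}
\alpha(z)&=(1-2\eta_i)\chi_i(z-u)+\eta_i\tfrac{1+z}3,\\
\beta(z)&=(1-2\eta_i)\big(1-\chi_i(u-z)\big)+\eta_i\tfrac{4+z}3 .
\end{align*}
These satisfy \eqref{eq:open}.\footnote{The routine can be chosen measurably in $u$, by always taking the first suitable polynomials with rational coefficients in a fixed list.} On high we pay $1$, on low we pay $0$, and on middle we go to stage $i+1$. The range is $[0,1]$.

\emph{No deviation helps.} Fix $u$ and a horizon $M$. Let $\pi_i$ be the truthful probability, starting from stage $i$, of being paid $1$ by the end of stage $M$. We claim that no strategy does better from any history. Indeed, by backward induction and Lemma~\ref{lem:coin}, its probability is at most
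\[
(1-\pi_{i+1})\Pr[\text{high}]+\pi_{i+1}\Pr[\text{middle or high}]\le\pi_i .
\]
Letting $M\to\infty$ shows that truth-telling is optimal.

\emph{The truthful value.} Under truth-telling, the outcome of stage $i$ has the same law as the following mixture:
\begin{itemize}
\item with probability $\eta_i$, a \emph{skip}, which returns middle;
\item with probability $\eta_i$, a \emph{guess}, which returns high with probability $g_i=(1+z_i)/3$ and low otherwise;
\item with probability $1-2\eta_i$, a \emph{test}, which returns high, middle and low with probabilities $\chi_i(z_i-u)$, $\gamma_i(z_i-u)$ and $\chi_i(u-z_i)$.
\end{itemize}
A test returns high only if $u<z_\infty$, and low only if $u>z_\infty$. It surely returns middle if $|u-z_\infty|\le\rho_i$, and never does if $|u-z_\infty|\ge4\rho_i$. This has two consequences. First, the procedure halts almost surely. Second, a sequence of tests whose last stage is $l$ all return middle with probability exactly $\gamma_l(z_l-u)$.

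Condition on the types of all stages. If there is no guess, the expected payment is $z_\infty$. If the first guess is at stage $i$ and no test precedes it, the expected payment is $g_i$. If the last test before it is at stage $l$, the expected payment is
\[
\int_0^1\Big(\mathbf 1[u<z_\infty]\big(1-\gamma_l(z_l-u)\big)+g_i\,\gamma_l(z_l-u)\Big)du=z_l+\Gamma_l\big(g_i-\tfrac12\big).
\]
Here we used $\int_0^{z_\infty}\gamma_l(z_l-u)\,du=\Gamma_l/2+z_\infty-z_l$. This holds because $u\mapsto\gamma_l(z_l-u)$ is supported in $[0,1]$, is symmetric about $z_l$, and equals $1$ between $z_l$ and $z_\infty$.

Averaging over the types, the truthful value is
\[
(1-\tau)z_\infty+\sum_ie_iz_i+e_0 ,
\]
where $\tau<\frac12$ is the probability of some guess, and no coefficient depends on $U$. The variable $z_i$ appears only when the first guess is at stage $i$ or later, and then with a coefficient in $[0,1]$. So $0\le e_i\le\sum_{i'\ge i}\eta_{i'}$ for $i\ge1$. Subtract $e_0$ and divide by $1-\tau$.
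\end{proof}

\subsection{Proof of Sufficiency in the Main Theorem}

Let $f$ be curved with data $f_0,c,m$, and assume \eqref{eq:growth}. Put
\[
\omega=(\theta\xi)^m,\qquad K=\MI^f-F[c\,\omega].
\]

\begin{lemma}\label{lem:approx}
$K$ is a uniform limit of functions $F[\omega Q_i]$, where the $Q_i$ are polynomials that are strictly positive on $[0,1]^2$.
\end{lemma}

\begin{proof}
We make three approximations.

\emph{Truncation.} Since $m\ge2$, $f_0$ has bounded derivative. So the convex function $g=f-f_0$ satisfies \eqref{eq:growth}. For $R>1$, let $g_R$ equal $g$ on $[0,R]$ and continue along a supporting line of $g$ at $R$. Then $g_R$ lies between $g$ and a fixed supporting line of $g$ at $1$. Hence $0\le g-g_R\le\delta_Rr^2$, where $\delta_R\to0$ as $R\to\infty$.

For $r=U(x,y)/(p(x)q(y))$ we have $p(x)q(y)r^2\le1$, because $U(x,y)\le\min(p(x),q(y))$. Therefore $|\MI^g-\MI^{g_R}|\le C^2\delta_R$.

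\emph{Polynomials.} Let $H_0$ be a polynomial with $\partial_\theta^2H_0=c\,\omega$, and put
\[
h(\theta,\xi)=\xi\,(f_0+g_R)(\theta/\xi)-H_0(\theta,\xi).
\]
The convex function $f_0+g_R$ is finite at $0$ and has finite slope at infinity, so $h$ extends continuously to $[0,1]^2$. It is convex in $\theta$, because
\[
\partial_\theta^2\big[\xi f_0(\theta/\xi)\big]=\frac c\xi\min\Big(\frac\theta\xi,\frac\xi\theta\Big)^m\ge c\,\omega .
\]
Also $F_h=\MI^{f_0+g_R}-F[c\,\omega]$, which is within $C^2\delta_R$ of $K$. By Fact~\ref{fact:bern}(a,d), $h$ is a uniform limit of polynomials that are convex in $\theta$. So $F_h$ is a uniform limit of functions $F[P]$ with $P\ge0$ on the square.

\emph{The factor $\omega$.} Given such a $P$ and $\eta>0$, choose a strictly positive polynomial $Q$ within $\eta$ of $P/(\omega+\eta)$. Then $|P-\omega Q|\le\eta+\|P\|_\infty\,\eta/(\omega+\eta)$. By \eqref{eq:norm} and the substitution $z=\theta\xi$,
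\[
|F[P]-F[\omega Q]|\le2C\Big(\eta+\|P\|_\infty\int_0^1\frac{\eta\,dz}{z^m+\eta}\Big).
\]
This tends to $0$ with $\eta$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
The functions $K_i=F[\omega Q_i]$ are implementable by Lemma~\ref{lem:poly}. Apply Lemma~\ref{lem:limit} with $\bar\varepsilon_i=c\,2^{-i-1}/\max Q_i$, and put
\[
E_0=K+\sum_{i\ge1}\varepsilon_iK_i,\qquad E_i=F\big[\omega\,(c\,2^{-i}-\varepsilon_iQ_i)\big]\quad(i\ge1).
\]
Then $\MI^f=\sum_{i\ge0}E_i$, and $E_0$ is implementable.

For $i\ge1$, the polynomial $c\,2^{-i}-\varepsilon_iQ_i$ takes values in $(0,c\,2^{-i}]$ on the square. By Lemma~\ref{lem:poly}, $E_i$ has an implementation that checks all pairs $s,t\le i$. By \eqref{eq:norm}, $0\le2^{i+1}E_i\le4Cc$. So Corollary~\ref{cor:range} lets us implement all the functions $2^{i+1}E_i$, $i\ge0$, with one common range.

Choose $i\ge0$ with probability $2^{-i-1}$ and run the corresponding procedure. This implements $\MI^f$ and checks every pair. A last application of Corollary~\ref{cor:range} gives the stated range.
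\end{proof}

\section{Impossibility (Tightness) Results}\label{sec:imp}

One would like the theorem of~\cite{KS} to hold with a bounded number of questions, for every convex $f$, and against every strategy of the peer. Each of these three strengthenings is false.

The first is excluded by Kong~\cite[Theorem B]{K26}: a polynomial in $U$ that vanishes on independent laws, and is never increased by garbling Alice's signal, is a multiple of $(\det U)^2$. A procedure that reads a bounded number of questions has polynomial expected payment. For $C\ge3$ it therefore cannot reward a singular separating prior. We now treat the other two.

\subsection{Conditions on $f$}

\begin{proposition}\label{prop:cont}
If $\MI^f$ is implementable, then \eqref{eq:growth} holds.
\end{proposition}

\begin{proof}
Let a procedure implement $F$ with a range of length $b$, and let $N$ be its halting time. Coupling the first $t$ pairs gives
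\[
|F(U')-F(U)|\le b\big(\Pr\nolimits_U[N>t]+t\,\|U-U'\|_1\big).
\]
So $F$ is finite and continuous. For the diagonal law with entries $\delta$ and $1-\delta$, the value of $\MI^f$ is
\[
\delta^2f(1/\delta)+2\delta(1-\delta)f(0)+(1-\delta)^2f\big(1/(1-\delta)\big).
\]
This must be finite, and it must tend to $0$ as $\delta\to0$. Both parts of \eqref{eq:growth} follow.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The next result shows that some curvature is needed.

\begin{theorem}\label{thm:flat}
Let $C\ge3$. If $f$ is affine on some open interval but not on $(0,\infty)$, then $\MI^f$ is not implementable.
\end{theorem}

In particular, total variation, $f(r)=|r-1|$, is not implementable. By Corollary~\ref{cor:main}, $|r-1|+\delta f_\triangle(r)$ is implementable for every $\delta>0$.

\begin{proof}
Suppose that a procedure implements $\MI^f$. Then $f(0)<\infty$ by Proposition~\ref{prop:cont}.

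\emph{A family of priors.} Let $f$ be affine near $r>0$. We use only the symbols $1,2,3$. Choose a positive probability vector $q=(q_1,q_2,q_3)$ such that $\zeta=r(q_1+q_2)<1$, with $q_2/q_1$ so large that $f$ is not affine on $[0,\zeta/q_1]$. Put
\[
\nu_1=(\zeta,0,1-\zeta),\qquad\nu_2=(0,\zeta,1-\zeta),\qquad\mu=(rq_1,rq_2,1-\zeta).
\]
Choose a positive probability vector $p$ with $p_1/p_2=q_1/q_2$, so that $p_1\nu_1+p_2\nu_2=(p_1+p_2)\mu$. Take $p_1+p_2$ so small that $\nu_3=(q-(p_1+p_2)\mu)/p_3$ is a probability vector.

For $\lambda\in[0,1]$, let $U_\lambda$ have marginal $p$ and posteriors $k_x=\mu+\lambda(\nu_x-\mu)$ for $x=1,2$, and $k_3=\nu_3$. Its other marginal is $q$. Fix $\lambda>0$ so small that the ratios $k_x(y)/q_y$ for $x,y\in\{1,2\}$ stay in the flat piece. Then
\begin{equation}\label{eq:flat}
\MI^f(U_\lambda)=\MI^f(U_0)<\MI^f(U_1).
\end{equation}
The inequality is Jensen's, which is strict for $y=1$ by the choice of $q$.

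\emph{Indifference.} Consider the consistent strategy that reports signal $3$ truthfully, and otherwise answers $1$ or $2$ with probabilities proportional to $p_1$ and $p_2$. Under $U_\lambda$ it produces i.i.d.\ pairs with law $U_0$. By \eqref{eq:flat} it is optimal.

For a list $h=((a_1,\sigma_1),\dots,(a_t,\sigma_t))$ of answers and distributions, let $\Phi(h)$ be the expected payment when Alice's first answers are the $a_s$, Bob's first answers are independent with laws $\sigma_s$, and all later pairs are i.i.d.\ with law $U_0$. It is affine in each $\sigma_s$. Call $h$ \emph{admissible} if each entry is either $(3,\nu_3)$, or $(a,\sigma)$ with $a\in\{1,2\}$ and $\sigma$ on the segment $[\nu_1,\nu_2]$. We claim that
\begin{equation}\label{eq:indiff}
\Phi(h,(1,\sigma))=\Phi(h,(2,\sigma))\qquad\text{for admissible $h$ and }\sigma\in[\nu_1,\nu_2].
\end{equation}
First suppose that all the distributions involved are posteriors of $U_\lambda$. Under the optimal strategy above, Alice reaches this situation with positive probability, recognizes it, and randomizes between $1$ and $2$. So she is indifferent. The posteriors $k_1,k_2$ of $U_\lambda$ are distinct points of the segment, so \eqref{eq:indiff} follows in general by affinity in each coordinate.

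\emph{Contradiction.} For admissible $h$, \eqref{eq:indiff} gives
\[
\sum_{x=1}^3p_x\Phi(h,(x,\nu_x))=p_1\Phi(h,(1,\mu))+p_2\Phi(h,(2,\mu))+p_3\Phi(h,(3,\nu_3))=\Phi(h).
\]
By induction, if the first $t$ pairs have law $U_1$ and the rest have law $U_0$, the expected payment is $\MI^f(U_0)$. The procedure is bounded and halts almost surely under $U_1$. Letting $t\to\infty$ gives $\MI^f(U_1)=\MI^f(U_0)$, contrary to \eqref{eq:flat}.
\end{proof}

\subsection{Conditions on the Peer}

Frongillo~\cite{Fro} showed that DMI is not truthful against inconsistent peers. The standard fact that an optimal fully mixed strategy forces indifference extends this to every bounded mechanism.

We allow a wider class of two-agent mechanisms here. The mechanism may choose adaptively which question to put to which agent, never repeating a question to the same agent. An agent sees only her own sequence of signals. This includes independent random orders. We assume that payments are bounded, and that the mechanism halts almost surely under consistent profiles.

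\begin{theorem}
Fix a prior under which each signal of Alice has positive probability. Suppose that truth-telling is a best response for Alice to every strategy of Bob. Then, against a truthful Bob, all her consistent strategies earn the same expected payment, including those that ignore her signals.
\end{theorem}

\begin{proof}
Fix a consistent strategy $S$ of Alice. For a strategy $B$ of Bob, let $D(B)\ge0$ be the amount by which truth-telling outearns $S$. Let $B_0$ answer uniformly at random.

Against $B_0$, truth-telling is equivalent to giving i.i.d.\ answers with law $p$, and $S$ is equivalent to giving i.i.d.\ answers with some law $p'$. Since $p$ has full support, $p\ge\lambda p'$ for some $\lambda>0$. So the first of these strategies is a mixture that puts weight $\lambda^t$ on using $p'$ for $t$ answers and $p$ afterwards. That component must also be optimal. Letting $t\to\infty$, and using boundedness and almost sure halting, gives $D(B_0)=0$.

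Bob can play $B_0$ by adding independent uniform shifts modulo $C$ to his signals. So $B_0$ is a mixture that puts weight $C^{-t}$ on the strategy $B_t$ that is truthful for $t$ answers and uniform afterwards. As $D$ is nonnegative and linear under mixtures, $D(B_t)=0$. Letting $t\to\infty$ shows that $D$ vanishes at the truthful strategy.
\end{proof}

\end{document}
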